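\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{The Advice Complexity of AdWords and Online Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

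\begin{document}
\maketitle

\begin{abstract}
We determine how many bits of information about the future an online algorithm needs to earn a $1-\eps$ fraction of the optimal revenue in AdWords with small bids. With $n\ge\eps^{-2}$ advertisers, the answer is $2n\log_2(1/\eps)\pm O(n)$. The upper bound holds for arbitrary bids and budgets and does not depend on the number of queries. The lower bound holds even for equal bids and equal budgets. It gives a negative answer to Chowdhury's question of whether $n\log_2(1/\eps)+O(n)$ bits suffice. We also show that the same bound is tight for general online packing linear programs with $n$ constraints, for every $n$ and $\eps$, up to an additive term logarithmic in the input length.
\end{abstract}

\section{Introduction}

Allocating a stream of requests to resources of limited capacity is a central task in online algorithms. Its study goes back to the matching problem of \citet{KVV90} and the Balance algorithm of \citet{KP00}. Its best-known form is the AdWords problem of \citet{MSVV07}, in which search queries are sold to $n$ advertisers with budgets. When bids are small compared with budgets, the optimal competitive ratio is $1-1/e$. The remaining revenue is lost because the future is unknown, so it is natural to give the algorithm a summary of what is to come. \emph{Advice complexity} \citep{BKKKM09,EFKR11} measures how short such a summary can be. An oracle that sees the whole input writes a string of bits, which the algorithm may consult while it serves the requests.

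For online bipartite matching, \citet{DKR16} proved that ratio $1-\eps$ requires $\Omega(n\log(1/\eps))$ bits and can be reached with $O(n/\eps^5)$ bits. \citet{Chowdhury26} recently took up the question for AdWords. That paper proves a lower bound of $n\log(1/\eps)-O(n)$ bits, and matches it on unit-bid instances in which the set of eligible advertisers only shrinks over time. For all unit-bid instances with divisible queries, it obtains an upper bound of $2n\log(1/\eps)+n\log\log(n/\eps)+O(n)$ bits from the proportional weights of \citet{AZM18}. Its first open question is whether $n\log(1/\eps)+O(n)$ bits suffice on all small-bid instances. We know of no earlier bound for these instances that is even linear in $n$ for every fixed $\eps$.

The obvious advice is an optimal dual solution, that is, one price per advertiser. The difficulty is that fixed prices leave ties, and rounding the prices can send a large volume of nearly tied queries to the wrong advertiser.

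\paragraph{Our contributions.}
We let the price of each advertiser rise slowly as its budget is used, and we let the advice choose where the price starts. If advertiser $i$ has starting price $p_i$ and has spent a fraction $y_i$ of its budget, then query $j$ flows to the advertisers that maximize
\begin{equation}\label{eq:intro}
b_{ij}\,(1-p_i-\kappa y_i),
\end{equation}
as long as this quantity is positive. Here $b_{ij}$ is the bid, and the slope $\kappa$ is about $\eps/2$. We call this rule \emph{Shifted Balance}. Three of its features are worth noting.
\begin{enumerate}
\item The rule does not test whether a budget is exhausted. The starting prices are chosen so that no budget is exceeded.
\item Each $p_i$ is a number with two digits in base $1/\kappa$. The first digit acts as a priority class. The second makes the algorithm behave as if a certain share of the budget were already spent.
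\item The oracle finds the starting prices by an ascending auction, which simulates the rule $O(n/\eps^2)$ times.
\end{enumerate}

We prove that this rule attains ratio $1-\eps$ with $2n\log(1/\eps)+O(n)$ bits, for arbitrary bids and budgets (Theorem~\ref{thm:upper}). Both digits are needed: for $n\ge\eps^{-2}$, every algorithm with this ratio reads $2n\log(1/\eps)-O(n)$ bits, even with equal bids and equal budgets (Theorem~\ref{thm:lower}). So the answer to the open question is no, and the correct leading constant is $2$.

We then turn to online packing linear programs with $n$ constraints, where one request may consume many resources at once. This generality does not change the leading term. On inputs of length $L$, ratio $1-\eps$ can be reached with $2n\log(1/\eps)+O(n+\log L)$ bits, and it requires $2n\log(1/\eps)-O(n)$ bits (Theorem~\ref{thm:packing}).

\vspace{0.1in}
The upper bounds treat an entire run of the online algorithm as a single consumer, whose demand at starting prices $\bp$ is its vector of final loads. If $\bp$ approximately clears the market for this consumer, then the run is nearly optimal. For AdWords the consumer has gross substitutes demand, so approximately clearing prices exist on a coarse grid. For packing programs this property can fail. There we use instead that the demand is Lipschitz in the Euclidean norm, which forces the set of good advice to have large volume. The lower bounds hide two numbers for each advertiser: when it leaves the market, and how much budget it must keep for later.

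\paragraph{Further Related Work.}
\citet{BFKLM17} survey advice complexity, and \citet{BKKR12} study it for the knapsack problem. Dual prices learned from a sample are nearly optimal under random arrivals, given general position or a perturbation of the input \citep{DH09,AWY14}. Allocation plans with few parameters per resource were developed by \citet{VVS10}, \citet{AZM18}, \citet{LMRX21} and \citet{CP23}. \citet{CLRRW16} broadcast rounded dual prices of a regularized program to coordinate a population. Such plans treat each request separately, whereas our rule also uses the current loads. Balance started from nonzero levels appears in the multi-pass streaming algorithm of \citet{Kapralov13}, where the levels come from earlier passes.

Several of our tools are classical: the ascending auction of \citet{KC82}, the primal-dual analysis of \citet{BJN07}, the proximal maps of \citet{Moreau65} and the normal map of \citet{Robinson92}. Our hard AdWords instances combine features of the nested and hidden-target instances of \citet{Chowdhury26}, and inequality \eqref{eq:reserve} below is a form of that paper's reserve law.

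\paragraph{Roadmap}
Section~\ref{sec:setting} defines AdWords markets and advice. Section~\ref{sec:adwords} describes Shifted Balance and proves both bounds for AdWords. Section~\ref{sec:packing} treats packing markets.

\paragraph{Notations}
Logarithms are to base $2$, and $[K]=\{1,\dots,K\}$. Vectors are set in bold and compared coordinatewise. We write $z^+=\max\{z,0\}$ and $z^-=z^+-z$, also coordinatewise. Throughout, $0<\eps<1$.

\section{Setting of AdWords markets}\label{sec:setting}

There are $n$ advertisers with known budgets $B_i>0$. Queries $j=1,\dots,m$ arrive one at a time, and $m$ is unknown. Query $j$ reveals bids $b_{ij}\ge0$. The algorithm then irrevocably chooses shares $x_{ij}\ge0$ with $\sum_i x_{ij}\le1$. The \emph{load} of advertiser $i$ and the revenue are
\[
y_i=\frac1{B_i}\sum_j b_{ij}x_{ij},\qquad \ALG=\sum_i B_iy_i .
\]
An allocation is \emph{feasible} if every load is at most $1$, and $\OPT$ is the largest revenue of a feasible allocation.

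\paragraph{Small Bids}
We call the above the \emph{divisible model}. In the \emph{$\gamma$-small-bid model}, all shares must lie in $\{0,1\}$ and all bids satisfy $b_{ij}\le\gamma B_i$. Bids are \emph{uniform} if, for each query, all nonzero bids are equal. The advertisers with a nonzero bid are \emph{eligible} for the query.

\paragraph{Advice}
We use the standard tape model, which places no limit on computation.

\begin{definition}[Algorithm with Advice]
An oracle that knows the input writes an infinite binary string. A deterministic online algorithm reads a prefix of this string while it runs. The algorithm is \emph{$\rho$-competitive with $b$ bits} if, on every input, it reads at most $b$ bits and produces a feasible allocation with $\ALG\ge\rho\cdot\OPT$.
\end{definition}

Fixing the first $b$ bits gives an algorithm without advice. This yields the usual counting bound.

\begin{observation}\label{obs:count}
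Let $\mathcal F$ be a finite family of inputs. If every deterministic algorithm without advice reaches ratio $\rho$ on at most $M$ members of $\mathcal F$, then ratio $\rho$ on all of $\mathcal F$ requires $\log(|\mathcal F|/M)$ bits.
\end{observation}

\section{Shifted Balance in AdWords markets}\label{sec:adwords}

Shifted Balance works in the divisible model. It takes a slope $\kappa>0$ and starting prices $\bp\ge0$, and it sets $\bq^0=\bp$. Query $j$ is handled in three steps.
\begin{enumerate}
\item Offers: For $u\ge0$, let
\[
x_{ij}(u)=\frac{B_i}{\kappa b_{ij}}\Big(1-\frac{u}{b_{ij}}-q_i^{j-1}\Big)^+
\]
if $b_{ij}>0$, and let $x_{ij}(u)=0$ otherwise. This is the share that brings the discounted bid \eqref{eq:intro} down to $u$.
\item Allocation: Let $u_j$ be the least $u\ge0$ with $\sum_i x_{ij}(u)\le1$, and set $x_{ij}=x_{ij}(u_j)$.
\item Price Update: Set $q_i^j=q_i^{j-1}+\kappa b_{ij}x_{ij}/B_i$.
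\end{enumerate}
The sum in Step 2 is continuous and nonincreasing in $u$, and it vanishes for large $u$. Hence $u_j$ exists. The update can also be written as
\begin{equation}\label{eq:update}
q_i^j=\max\Big\{q_i^{j-1},\,1-\frac{u_j}{b_{ij}}\Big\}\ \text{ if }b_{ij}>0,
\qquad q_i^j=q_i^{j-1}\ \text{ if }b_{ij}=0 .
\end{equation}
Let $\by(\bp)$ be the vector of final loads, which may exceed $1$ for a poor choice of $\bp$. The following facts are immediate from the three steps and \eqref{eq:update}.

\begin{observation}\label{obs:run}
For every query $j$:
\begin{itemize}
\item[(a)] $b_{ij}(1-q_i^j)\le u_j$ for all $i$, with equality if $x_{ij}>0$;
\item[(b)] $\sum_i x_{ij}=1$ if $u_j>0$;
\item[(c)] $\bp\le\bq^j\le\bq^m=\bp+\kappa\,\by(\bp)$.
\end{itemize}
\end{observation}

\begin{definition}[Approximate Equilibrium]\label{def:eq}
A vector $\bp\ge0$ is an \emph{$\eta$-equilibrium} if $y_i(\bp)\le1$ for all $i$, and $y_i(\bp)\ge1-\eta$ for all $i$ with $p_i>0$.
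\end{definition}

\subsection{Advice Complexity Results}

The next two theorems match up to $O(n)$ bits.

\begin{theorem}\label{thm:upper}
In the divisible model, Shifted Balance is $(1-\eps)$-competitive with $\lceil 2n\log\lceil2/\eps\rceil\rceil$ bits. In the $\gamma$-small-bid model with $\gamma\le\eps^2/36$, there is a $(1-\eps)$-competitive algorithm with $\lceil 2n\log\lceil4/\eps\rceil\rceil$ bits.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge\eps^{-2}$. In the divisible model, and in the $\gamma$-small-bid model for every $\gamma>0$, ratio $1-\eps$ requires at least $2n\log(1/\eps)-34n$ bits. This holds even for uniform bids and equal budgets.
\end{theorem}

We prove Theorem~\ref{thm:upper} in Sections~\ref{sec:upper}--\ref{sec:round} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The main step is to find an approximate equilibrium with a short description.

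\begin{lemma}\label{lem:grid}
Let $N\ge2$ be an integer and let $\kappa=1/N$. Every input has a $\kappa$-equilibrium in the grid $\{0,\kappa^2,2\kappa^2,\dots,1-\kappa^2\}^n$.
\end{lemma}

To pass to indivisible queries, we use a deterministic rounding whose loss does not depend on $n$.

\begin{lemma}\label{lem:round}
Suppose that $b_{ij}\le\gamma B_i$ for all $i,j$, where $0<\gamma\le1/4$. A feasible divisible allocation that is revealed online can be rounded, online and deterministically, to a feasible integral allocation that keeps a $1-3\sqrt\gamma$ fraction of its revenue.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N=\lceil2/\eps\rceil\ge3$ and $\kappa=1/N$. The advice is the vector $\bp$ of Lemma~\ref{lem:grid}, which is one of $N^{2n}$ grid points. Write $\by=\by(\bp)$. The allocation is feasible by Definition~\ref{def:eq}.

Parts (a) and (c) of Observation~\ref{obs:run} give $b_{ij}\le u_j+b_{ij}q_i^m$. Multiplying by the shares of an optimal allocation and summing, we get
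\begin{equation}\label{eq:dual}
\OPT\le\sum_j u_j+\sum_i B_i(p_i+\kappa y_i).
\end{equation}
The same observation also gives
\begin{equation}\label{eq:util}
\sum_j u_j=\sum_{i,j}u_jx_{ij}=\sum_{i,j}b_{ij}(1-q_i^j)x_{ij}\le\ALG-\sum_i p_iB_iy_i .
\end{equation}
Each $p_i$ lies in $[0,1]$, and $y_i\ge1-\kappa$ whenever $p_i>0$. Therefore $p_i(1-y_i)\le\frac{\kappa}{1-\kappa}y_i$ for all $i$. Combining this with \eqref{eq:dual} and \eqref{eq:util},
\[
\OPT\le\ALG+\sum_i B_ip_i(1-y_i)+\kappa\,\ALG
\le\Big(\frac1{1-\kappa}+\kappa\Big)\ALG\le\frac{\ALG}{1-2\kappa}.
\]
Since $2\kappa\le\eps$, this proves the first statement.

For the second, simulate the divisible algorithm with $\eps/2$ in place of $\eps$ and apply Lemma~\ref{lem:round}. The divisible optimum is at least the integral optimum, and $3\sqrt\gamma\le\eps/2$. So the ratio is at least $(1-\eps/2)^2\ge1-\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grid}}\label{sec:grid}

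We first show that $\by(\cdot)$ has the gross substitutes property, and that a load cannot fall quickly when its own price rises.

\begin{lemma}\label{lem:gs}
Let $\tilde\bp$ be obtained from $\bp\ge0$ by adding $\delta>0$ to coordinate $i$. Then $y_k(\tilde\bp)\ge y_k(\bp)$ for all $k\ne i$, and $y_i(\tilde\bp)\ge y_i(\bp)-\delta/\kappa$.
\end{lemma}

\begin{proof}
Mark the run from $\tilde\bp$ with tildes. We show by induction that $\tilde\bq^j\ge\bq^j$ for all $j$. This holds for $j=0$. If it holds for $j-1$, then $\tilde x_{kj}(u)\le x_{kj}(u)$ for all $k$ and $u$, so $\tilde u_j\le u_j$. The right-hand side of \eqref{eq:update} is nondecreasing in the previous price and nonincreasing in $u_j$. Hence $\tilde\bq^j\ge\bq^j$.

For $j=m$, this reads $\tilde\bp+\kappa\,\by(\tilde\bp)\ge\bp+\kappa\,\by(\bp)$, which is the statement of the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
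Start from $\bp=0$. While some advertiser $i$ has $y_i(\bp)>1$, add $\kappa^2$ to $p_i$ for one such $i$.

The vector $\bp$ stays in the grid. Indeed, if $y_i(\bp)>1$, then the price of $i$ rose during the run, so $q_i^m\le1$ by \eqref{eq:update}. Thus $p_i=q_i^m-\kappa y_i(\bp)<1-\kappa$, and the raised price is still less than $1$. It follows that the process stops within $nN^2$ steps, and at that point all loads are at most $1$.

Throughout the process, $p_i>0$ implies $y_i(\bp)\ge1-\kappa$. To see this, consider the most recent step that raised $p_i$. Before that step the load of $i$ exceeded $1$. By Lemma~\ref{lem:gs}, the step lowered it by at most $\kappa$, and later increases of other prices did not lower it. The final vector is therefore a $\kappa$-equilibrium.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

\begin{proof}
We use the method of conditional expectations. Each query is \emph{offered} to at most one advertiser, who accepts it if the bid fits in the remaining budget. Let $S_i$ be the total of the bids offered to $i$ so far, and let $s_i\le B_i$ be the spending of $i$ so far in the divisible allocation. An advertiser who refuses an offer has already spent more than $(1-\gamma)B_i$. So the integral revenue is at least $(1-\gamma)\sum_i\min\{S_i,B_i\}$.

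Put $\beta=\sqrt\gamma\le1/2$ and
\[
\Psi=\sum_i\Big(S_i-\frac{(S_i-s_i)^2}{\beta B_i}\Big).
\]
For each query, update the $s_i$ and then choose the offer, possibly none, that maximizes $\Psi$. For comparison, suppose that query $j$ were offered to $i$ with probability $x_{ij}$. The change in $S_i-s_i$ would have mean $0$ and variance at most $b_{ij}^2x_{ij}\le\beta^2B_ib_{ij}x_{ij}$. So $\Psi$ would grow by at least $(1-\beta)\sum_i b_{ij}x_{ij}$ in expectation. The best offer does at least as well, and at the end $\Psi\ge(1-\beta)\sum_i s_i$.

Let $d_i=S_i-s_i$. We claim that
\[
(S_i-B_i)^+\le\frac{d_i^2}{\beta B_i}+\beta s_i .
\]
We may assume $S_i>B_i$, in which case the left-hand side is at most $d_i$. If $s_i<B_i/2$, then $d_i>B_i/2\ge\beta B_i$, so $d_i\le d_i^2/(\beta B_i)$. If $s_i\ge B_i/2$, the claim follows from $d_i\le d_i^2/(\beta B_i)+\beta B_i/4$.

Summing over $i$ gives $\sum_i\min\{S_i,B_i\}\ge\Psi-\beta\sum_i s_i\ge(1-2\beta)\sum_i s_i$. Finally, $(1-\gamma)(1-2\beta)\ge1-3\beta$.
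\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We begin with a counting lemma that is used again in Section~\ref{sec:packing}. Let $K=\lfloor1/\eps\rfloor$, so that $1/(2\eps)\le K\le1/\eps$, and let
\[
A=\Big\{\frac{K+1}{2K},\frac{K+2}{2K},\dots,1\Big\}.
\]
A \emph{type} is a pair in $[K]\times A$. A \emph{profile} $(\bt,\ba)$ gives each index $i\in[n]$ a type $(t_i,a_i)$, consisting of an \emph{exit time} and a \emph{target}.

\begin{lemma}\label{lem:count}
Let $\mathcal F$ be a set of profiles. Suppose that each profile in $\mathcal F$ is assigned vectors $\by^1,\dots,\by^K\in[0,1]^n$, where $\by^t$ depends only on $(\min\{t_i,t\})_{i\in[n]}$. Then at most $2^{29n}$ profiles in $\mathcal F$ satisfy both
\begin{equation}\label{eq:track}
\sum_i|y_i^{t_i}-a_i|\le\frac{3n}{K}
\qquad\text{and}\qquad
\sum_i\sum_{t<t_i}y_i^t\le3n .
\end{equation}
\end{lemma}

\begin{proof}
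Consider a profile that satisfies \eqref{eq:track}. Call $i$ \emph{unexpected} if $y_i^{t_i}<1/4$. Since $a_i>1/2$, at most $12n/K$ indices are unexpected. Call a pair $(t,i)$ \emph{marked} if $t\le t_i$ and $y_i^t\ge1/4$. At most $n$ marked pairs have $t=t_i$, and at most $12n$ have $t<t_i$.

We encode $\bt$ by the following data.
\begin{itemize}
\item The set of unexpected indices. There are at most $2^n$ choices.
\item Their exit times. There are at most $K^{12n/K}\le2^{7n}$ choices, because $(\log K)/K<0.54$.
\item One bit for each marked pair $(t,i)$, in lexicographic order, telling whether $t_i=t$. We pad this string to length $13n$.
\end{itemize}
These data determine $\bt$. Suppose that all exits before time $t$ have been decoded. Then we know $(\min\{t_i,t\})_i$, hence $\by^t$, hence the marked pairs with first entry $t$. An index that exits at time $t$ either belongs to one of these pairs or is unexpected, so the exits at time $t$ can be decoded too. Thus at most $2^{21n}$ vectors $\bt$ occur.

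Now fix $\bt$. This fixes the vector $\bc$ with $c_i=2Ky_i^{t_i}$. By \eqref{eq:track}, the integer vector $2K\ba$ is within $\ell_1$-distance $6n$ of $\bc$. The number of such integer vectors is at most
\[
\sum_{\bk\in\mathbb Z^n}2^{6n-\|\bk-\bc\|_1}
=2^{6n}\prod_i\sum_{k\in\mathbb Z}2^{-|k-c_i|}\le2^{6n}\cdot4^n=2^{8n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a multiset of $n$ types in which the $K^2$ types occur as evenly as possible. As $n\ge K^2$, each type occurs at most $2n/K^2$ times. Let $\mathcal F$ be the set of all profiles with this multiset of types. Then
\[
|\mathcal F|\ge\frac{n!}{(2n/K^2)^n}\ge\Big(\frac{K^2}{2e}\Big)^n .
\]
The sums $D_t=\sum_{i:t_i=t}a_i$ are the same for all profiles in $\mathcal F$.

\paragraph{The inputs.}
All budgets equal $1$. All nonzero bids equal $1/(2Kr)$, where the positive integer $r$ is large enough for the bids to be $\gamma$-small. A profile defines the following input.
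\begin{itemize}
\item In phase $t=1,\dots,K$, queries of total value $D_t$ arrive. Their eligible advertisers are those with $t_i\ge t$.
\item Afterwards, for each $i$, queries of total value $1-a_i$ arrive for which only $i$ is eligible.
\end{itemize}
Advertiser $i$ can be given value $a_i$ in phase $t_i$, together with all its private queries. So $\OPT=n$ in both models.

Fix a deterministic algorithm without advice, and let $\by^t$ be its loads after phase $t$. Because the $D_t$ are fixed, the first $t$ phases depend only on $(\min\{t_i,t\})_i$. The same is then true of $\by^t$, as Lemma~\ref{lem:count} requires.

\paragraph{Success implies \eqref{eq:track}.}
Suppose that the algorithm reaches ratio $1-\eps$ on a profile. Its loss $\Lambda=n-\ALG$ is then at most $n/K$. The final load of $i$ is at most $\min\{1,y_i^{t_i}+1-a_i\}$, so
\[
\sum_i(a_i-y_i^{t_i})^+\le\Lambda .
\]
Moreover, $\sum_i y_i^{t_i}\le\sum_t D_t=\sum_i a_i$. Hence $\sum_i(y_i^{t_i}-a_i)^+\le\Lambda$ as well, and $\sum_i|y_i^{t_i}-a_i|\le2n/K$.

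The total load after phase $t$ is at most $D_1+\dots+D_t=\sum_{i:t_i\le t}a_i$. Subtracting the loads of the advertisers with $t_i\le t$ gives
\begin{equation}\label{eq:reserve}
\sum_{i:t_i>t}y_i^t\le\sum_{i:t_i\le t}(a_i-y_i^{t_i})\le\Lambda .
\end{equation}
Summing over $t$, we obtain $\sum_i\sum_{t<t_i}y_i^t\le K\Lambda\le n$. So \eqref{eq:track} holds.

By Lemma~\ref{lem:count} and Observation~\ref{obs:count}, the number of bits needed is at least
\[
n\log\frac{K^2}{2e}-29n\ \ge\ 2n\log\frac1\eps-34n .\qedhere
\]
\end{proof}

Random bits do not change the leading term, even if the oracle sees them. Suppose that a randomized algorithm with advice has expected ratio $1-\eps/2$ on every input. By averaging and Markov's inequality, some outcome of its coins reaches ratio $1-\eps$ on at least half of $\mathcal F$. The bound above then drops by at most one bit.

\section{Setting of Packing markets}\label{sec:packing}

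A packing market has $n$ resources, each of capacity $1$. Request $j$ reveals a finite list of \emph{options}. An option is a pair $(v,\bw)$ of a value $v\ge0$ and a consumption vector $\bw\in\RR^n_{\ge0}$. Let $X_j$ be the convex hull of these options and the origin. The algorithm irrevocably picks a point $(v_j,\bw_j)\in X_j$. Its loads are $\by=\sum_j\bw_j$, which must not exceed $1$, and its value is $\ALG=\sum_j v_j$.

All data are rational numbers written in binary, and $L$ denotes the length of the input. With one option per request, this is the online packing linear program of \citet{BN09}. Divisible AdWords and the fractional generalized assignment problem are cases in which every option uses a single resource.

\subsection{Shifted Balance for Packing}

Given $\kappa>0$ and $\bp\ge0$, set $\bq^0=\bp$ and handle request $j$ as follows.
\begin{enumerate}
\item Allocation: Choose $(v_j,\bw_j)\in X_j$ to maximize $v-\bq^{j-1}\cdot\bw-\frac\kappa2\|\bw\|_2^2$.
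\item Price Update: Set $\bq^j=\bq^{j-1}+\kappa\bw_j$.
\end{enumerate}
The objective is concave, strictly concave in $\bw$ and strictly increasing in $v$, so the maximizer is unique. Its first-order condition says that the request receives a best choice at the \emph{updated} prices:
\begin{equation}\label{eq:best}
v_j-\bq^j\cdot\bw_j\ \ge\ v-\bq^j\cdot\bw\qquad\text{for all }(v,\bw)\in X_j .
\end{equation}
We define $\by(\bp)$ and $\eta$-equilibria as before, and write $T(\bp)=\bq^m=\bp+\kappa\,\by(\bp)$. Taking the origin in \eqref{eq:best}, using $\bq^j\ge\bp$ and summing over $j$ gives the following.

\begin{observation}\label{obs:pay}
For every $\bp\ge0$, whether or not the run is feasible, $\bp\cdot\by(\bp)\le\ALG$.
\end{observation}

\subsection{Advice Complexity Result}

\begin{theorem}\label{thm:packing}
For every $n\ge1$ and $0<\eps<1$:
\begin{itemize}
\item[(a)] there is a $(1-\eps)$-competitive algorithm for packing markets that reads at most $2n\log(1/\eps)+7n+O(\log L)$ bits on inputs of length $L$;
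\item[(b)] ratio $1-\eps$ requires at least $2n\log(1/\eps)-31n$ bits, even on inputs of length polynomial in $n/\eps$ in which each request has one option and uses one resource.
\end{itemize}
\end{theorem}

A term of order $\log L$ is unavoidable when $\eps\le1/4$, because the scale of the values is unknown. Take one resource and, for $k\in[h]$, the input whose requests have size $1$ and values $4,4^2,\dots,4^k$. These inputs have length $O(h^2)$. Ratio $3/4$ forces an algorithm to give at least $2/3$ of the resource to the last request, so one advice string cannot serve two of them.

Lemma~\ref{lem:gs} does not extend to packing markets: raising one price can lower the use of a complementary resource. We replace it by the next lemma, whose proof is the standard argument that proximal maps are nonexpansive.

\begin{lemma}\label{lem:lip}
$\|T(\bp)-T(\tilde\bp)\|_2\le\|\bp-\tilde\bp\|_2$ for all $\bp,\tilde\bp\ge0$.
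\end{lemma}

\begin{proof}
Apply \eqref{eq:best} in each run to the choice made in the other run, and add the two inequalities. This gives $(\bq^j-\tilde\bq^j)\cdot(\bw_j-\tilde\bw_j)\le0$. By the price update,
\[
\|\bq^j-\tilde\bq^j\|_2^2\le(\bq^j-\tilde\bq^j)\cdot(\bq^{j-1}-\tilde\bq^{j-1}).
\]
By the Cauchy--Schwarz inequality, the distance between the two price vectors never grows.
\end{proof}

\begin{lemma}\label{lem:welfare}
If $\bp$ is an $\eta$-equilibrium with $0<\eta<1$, then $\|\bp\|_1\le\OPT/(1-\eta)$ and $\ALG\ge(1-\eta)(\OPT-n\kappa)$.
\end{lemma}

\begin{proof}
Write $\by=\by(\bp)$. The run is feasible, so Observation~\ref{obs:pay} gives
\[
(1-\eta)\|\bp\|_1\le\bp\cdot\by\le\ALG\le\OPT .
\]
Next, apply \eqref{eq:best} to the choices of an optimal solution and sum over $j$. Since $p_i\le q_i^j\le p_i+\kappa$ for all $i$ and $j$, we get $\ALG-\bp\cdot\by\ge\OPT-\|\bp\|_1-n\kappa$. Therefore
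\[
\OPT-n\kappa\le\ALG+\eta\|\bp\|_1\le\frac{\ALG}{1-\eta}.\qedhere
\]
\end{proof}

The last lemma takes the place of the ascending auction.

\begin{lemma}\label{lem:volume}
Suppose that $0<V\le\OPT<2V$. Put $\eta=\eps/2$ and $\kappa=\eta V/n$, and let
\[
\Delta_V=\Big\{\bz\in\RR^n:\ z_i\ge-\kappa\text{ for all }i,\ \ \sum_i(z_i+\kappa)\le5V\Big\}.
\]
If $\bz$ is uniform in $\Delta_V$, then $\bz^+$ is an $\eta$-equilibrium with probability at least $(\eps^2/110)^n$.
\end{lemma}

\begin{proof}
Define $F:\RR^n\to\RR^n$ by
\[
F(\bz)=T(\bz^+)-\bz=\kappa\,\by(\bz^+)+\bz^- .
\]
By Lemma~\ref{lem:lip}, $F$ is $2$-Lipschitz. Let $C$ be the cube $[(1-\eta)\kappa,\kappa]^n$, and let $Z$ be the closed set $F^{-1}(C)$.

\paragraph{Step 1: points of $Z$ give equilibria and lie in $\Delta_V$.}
Let $\bz\in Z$. Both terms of $\kappa y_i(\bz^+)+z_i^-$ are nonnegative, so $y_i(\bz^+)\le1$ and $z_i\ge-\kappa$. If $z_i>0$, then $z_i^-=0$, and so $y_i(\bz^+)\ge1-\eta$. Thus $\bz^+$ is an $\eta$-equilibrium. Lemma~\ref{lem:welfare} and $\eta\le1/2$ give $\|\bz^+\|_1\le4V$. Hence $\sum_i(z_i+\kappa)\le4V+n\kappa\le5V$.

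\paragraph{Step 2: $F$ maps $Z$ onto $C$.}
Fix $\bc\in C$. Let $W$ be the sum over all requests of the largest value of an option, and choose $R>2W$. Consider the map
\[
H_i(\bz)=\min\{R,\ T_i(\bz^+)-c_i\}.
\]
It is continuous and sends $[-\kappa,R]^n$ into itself, because $T\ge0$ and $c_i\le\kappa$. By Brouwer's theorem it has a fixed point $\bz$.

Suppose that $z_i=R$ for some $i$. Then $R+\kappa y_i(\bz^+)-c_i\ge R$, so $y_i(\bz^+)\ge1/2$. Observation~\ref{obs:pay} now gives $R/2\le\ALG\le W$, a contradiction. So $\bz=T(\bz^+)-\bc$, that is, $F(\bz)=\bc$.

\paragraph{Step 3: comparing volumes.}
A map from $\RR^n$ to itself with Euclidean Lipschitz constant $2$ increases Lebesgue measure by a factor of at most $2^n$ \citep[Section~2.4]{EG92}. By Step 2,
\[
\vol(Z)\ge2^{-n}\vol(C)=\Big(\frac{\eta^2V}{2n}\Big)^n,
\qquad\text{while}\qquad
\vol(\Delta_V)=\frac{(5V)^n}{n!}\le\Big(\frac{5eV}{n}\Big)^n .
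\]
The ratio of the two volumes is at least $(\eps^2/(40e))^n\ge(\eps^2/110)^n$. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
(a) We turn Lemma~\ref{lem:volume} into advice by the usual sampling argument \citep{BKKK11}. Note that $\Delta_V=V\cdot\Delta_1$. For an input with $\OPT>0$, let $V$ be the integer power of $2$ with $V\le\OPT<2V$. Say that a point $\bz\in\Delta_1$ \emph{serves} the input if $V\bz^+$ is an $\eta$-equilibrium, with $\eta$ and $\kappa$ as in Lemma~\ref{lem:volume}.

For each $L$, draw $M=\lceil(L+1)(110/\eps^2)^n\rceil$ independent uniform points of $\Delta_1$. A fixed input with $\OPT>0$ is served by none of them with probability at most $e^{-(L+1)}$. There are at most $2^L$ inputs of length $L$, so some list of $M$ points serves all those with $\OPT>0$. Fix such a list for each $L$ as part of the algorithm.

The first bit of advice tells whether $\OPT=0$, in which case all requests are rejected. Otherwise the advice gives $L$ and $\log V$ in a self-delimiting code, followed by the position of a serving point in the list. A feasible multiple of one option of positive value shows that $\OPT\ge2^{-O(L)}$, and clearly $\OPT\le2^{O(L)}$. So $L$ and $\log V$ take $O(\log L)$ bits. As $\log110<7$, the total length is as claimed. By Lemma~\ref{lem:welfare} and $n\kappa\le\eta\,\OPT$,
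\[
\ALG\ge(1-\eta)^2\,\OPT\ge(1-\eps)\,\OPT .
\]

(b) Let $K$ and $A$ be as in Section~\ref{sec:lower}, and let $\mathcal F$ consist of all $K^{2n}$ profiles. Put $\nu_t=(K+t)/(2K)\in(1/2,1]$. In phase $t\in[K]$, each resource $i$ with $t_i\ge t$, in order of index, receives a request of size $1$ and value $\nu_t$. Afterwards, each resource $i$ with $a_i<1$ receives a request of size $1-a_i$ and value $2(1-a_i)$. The optimum on resource $i$ is
\[
\OPT_i=\nu_{t_i}a_i+2(1-a_i)\le3/2 .
\]

Fix a deterministic algorithm without advice. Its loads $\by^t$ after phase $t$ depend only on $(\min\{t_i,t\})_i$. Summation by parts shows that its value on resource $i$ satisfies
\[
\ALG_i\le\nu_{t_i}y_i^{t_i}-\frac1{2K}\sum_{t<t_i}y_i^t+2\big(1-\max\{a_i,y_i^{t_i}\}\big).
\]
Since $1/2<\nu_{t_i}\le1$, it follows that
\[
\OPT_i-\ALG_i\ \ge\ \frac12\,|y_i^{t_i}-a_i|+\frac1{2K}\sum_{t<t_i}y_i^t .
\]
Ratio $1-\eps$ allows a total loss of at most $3n/(2K)$, and therefore implies \eqref{eq:track}. By Lemma~\ref{lem:count} and Observation~\ref{obs:count}, at least $2n\log K-29n\ge2n\log(1/\eps)-31n$ bits are needed.
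\end{proof}

\section{Conclusion}

Nearly optimal online allocation costs $2\log(1/\eps)\pm O(1)$ bits of advice per resource. The lower bound already holds for AdWords with uniform bids. The upper bound extends to all packing linear programs, at an extra cost of $O(\log L)$ bits. In both settings the advice is a vector of starting prices for slowly rising price curves.

We have not determined the coefficient of the linear term. For that reason our bounds do not settle the cost of ratios just above $1-1/e$, nor the second-order term for shrinking eligible sets, which \citet{Chowdhury26} also asks about. Theorem~\ref{thm:lower} assumes $n\ge\eps^{-2}$, and AdWords with fewer advertisers may need less advice per advertiser.

Finally, the advice for AdWords is explicit and easy to compute, while the list of price vectors in Theorem~\ref{thm:packing} comes from a probabilistic argument. It would be useful to have an explicit list of comparable size that can be searched efficiently.

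\end{document}
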